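\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RR}{\textup{($\mathcal{R}$)}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nor}{\trianglelefteq}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\SL}{SL}
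\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}

\title{Rational and real blocks in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, we classify the finite groups in which the principal block is the only $p$-block stable under all Galois automorphisms. As a corollary, we classify the finite groups with a unique real $p$-block for odd $p$. This extends work of McHugh--Schaeffer Fry and Zeng--Jiang on real $2$-blocks.
\end{abstract}

\maketitle

\section{Introduction}

Galois automorphisms permute the irreducible characters of a finite group, and with them its $p$-blocks. A block is \emph{real} if it is stable under complex conjugation, and \emph{rational} if it is stable under every Galois automorphism. The principal block has both properties, and one may ask when some other block does.

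Harris \cite{Harris} classified the finite groups with only one $p$-block. Prompted by a question of Gow and Murray, McHugh and Schaeffer Fry \cite[Thm.~1.1]{MS} proved that a quasi-simple group has a non-principal real $2$-block precisely when its simple quotient is none of $M_{11}$, $M_{22}$, $M_{23}$, $M_{24}$, $\PSL_3(3)$, $\PSU_3(3)$. Zeng and Jiang \cite{ZJ} then classified all finite groups with a unique real $2$-block.

The last two results concern one prime and one Galois automorphism. Here we treat all primes and the full Galois group. We call a pair $(S,p)$ \emph{exceptional} if, up to isomorphism, it appears in Table~\ref{tab:exc}. The table also defines a set $\pi(S,p)$ of prime divisors of $|S|$.

\begin{table}[ht]
\caption{The exceptional pairs}\label{tab:exc}
\begin{tabular}{lll}
\hline
$p$ & $S$ & $\pi(S,p)$\\ \hline
$2$ & $M_{22}$, $M_{24}$ & $\emptyset$\\
$2$ & $M_{11}$, $M_{23}$ & $\{11\}$\\
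$2$ & ${}^2F_4(2)'$ & $\{13\}$\\
$2$ & $J_4$ & $\{37\}$\\
$2$ & $\PSL_2(3^f)$ ($f\ge2$), $\PSL_3(3^f)$, $\PSU_3(3^f)$ & all but $2,3$\\
$3$ & $\PSL_2(2^f)$ ($f\ge2$), $\PSL_3(2^f)$ ($f$ even), $\PSU_3(2^f)$ ($f\ge3$ odd) & all but $2,3$\\
$5$ & $\Sz(2^f)$ ($f\ge3$ odd) & all but $2,5$\\
$3$ & $\PSL_2(q)$, $q\equiv\pm5\pmod{24}$ & all but $2,3$\\
odd & $\PSL_2(3^f)$, $f$ odd, $p\mid 3^f-1$ & all but $2,p$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:qs}
Let $G$ be a finite quasi-simple group and $p$ a prime. Then $G$ has a non-principal rational $p$-block if and only if either $(G/Z(G),p)$ is not exceptional, or $p$ is odd and $|Z(G)|$ is even.
\end{theorem}

For $p=2$ this says exactly when the real block found in \cite{MS} can be chosen rational. Our main result settles the question for arbitrary groups. Recall that $x\in G$ is \emph{rational} if it is conjugate in $G$ to every generator of $\gen{x}$. A component $L$ has \emph{type} $S$ if $L/Z(L)\cong S$.

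\begin{theorem}\label{thm:main}
Let $G$ be a finite group and $p$ a prime. Let $\overline G=G/O_{p'}(G)$ and $P\in\Syl_p(F^*(\overline G))$. Then $G$ has a unique rational $p$-block if and only if all of the following hold.
\begin{itemize}
\item[(a)] $O_{p'}(G)$ contains no nontrivial rational element of $G$.
\item[(b)] If $S$ is the type of a component of $\overline G$, then $(S,p)$ is exceptional.
\item[(c)] For each such $S$, the product of the components of type $S$ contains no rational element of $\overline G$ whose order lies in $\pi(S,p)$.
\item[(d)] $O_{p'}(C_{\overline G}(P))$ contains no nontrivial rational element of $\overline G$.
\end{itemize}
\end{theorem}

If $G$ is $p$-constrained, that is, if $\overline G$ has no components, then (b)--(d) are automatic. In general they are needed: $A_6\wr C_2$ with $p=2$ fails only (c), and $\PSL_2(16).2$ with $p=3$ fails only (d).

Together with \cite{ZJ}, the following corollary classifies the groups with a unique real $p$-block for every prime.

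\begin{corollary}\label{cor:real}
Let $p$ be an odd prime. A finite group $G$ has a unique real $p$-block if and only if $G$ is $p$-constrained and $O_{p'}(G)$ has odd order and is centralized by a Sylow $2$-subgroup of $G$.
\end{corollary}

The proofs use the classification of finite simple groups. For groups of Lie type we follow the strategy of \cite{MS}, choosing a semisimple element of the dual group and applying the theorem of Brou\'e and Michel. We obtain extensions from Gelfand--Graev characters, as in \cite{Spaeth}, and we pass to products of simple groups by tensor induction, as in \cite{NT,ZJ}.

The hardest point is the necessity of (a). When $p\nmid|G|$, it is the theorem of Navarro and Tiep \cite{NT} that a group of even order has a nontrivial rational irreducible character. The real analogue of (a) for normal subgroups of odd order follows by counting classes, but rational characters cannot be counted in that way. We construct them along a chief series instead, adapting Isaacs' treatment of fully ramified sections \cite{Is73}.

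Section~\ref{sec:prelim} collects general reductions, and Section~\ref{sec:simple} deals with almost simple groups. Section~\ref{sec:up} develops the Clifford theory with which we prove the necessity of (a) in Section~\ref{sec:core}. The results above are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Groups are finite, blocks are $p$-blocks, and $B_0(G)$ is the principal block. We follow \cite{Is,Nav98}; in particular $o(\theta)$ is the order of $\det\theta$, and subscripts denote restrictions or stabilizers. Let $\K$ be the maximal abelian extension of $\Q$ and $\cG=\operatorname{Gal}(\K/\Q)$. An orbit of characters or blocks is \emph{rational} if it is $\cG$-stable. We say that $G$ \emph{has} \RR{} if it has a non-principal rational block. We write $\PSL_n^\epsilon$ for $\PSL_n$ when $\epsilon=1$ and for $\PSU_n$ when $\epsilon=-1$, and similarly for $\SL_n^\epsilon$.

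\subsection{Characters and Blocks}

\begin{lemma}\label{lem:basic}
The group $G$ has \RR{} in each of the following situations.
\begin{itemize}
\item[(a)] $G/N$ has \RR{}, where $N$ is a normal $p'$-subgroup or a central $p$-subgroup.
\item[(b)] $N\nor G$ has \RR{}, and $G/N$ is a $p$-group or is abelian of odd order.
\item[(c)] For some $p$-subgroup $Q$, a non-principal block of $C_G(Q)$ has rational $N_G(Q)$-orbit. This holds whenever $C_G(Q)$ or $N_G(Q)$ has \RR{}.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), domination is injective and $\cG$-equivariant \cite[Thms.~9.9, 9.10]{Nav98}.

In (b), let $b$ be a non-principal rational block of $N$. If $G/N$ is a $p$-group, only one block covers $b$. Otherwise $\Irr(G/N)$ is transitive on the blocks covering $b$, has odd order, and is inverted by complex conjugation. Hence exactly one of these blocks is real, and by uniqueness it is rational.

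For (c), each $\sigma\in\cG$ acts on block idempotents by $\sum a_xx\mapsto\sum a_{x^j}x$ for some $j$ prime to $|G|$. This operation commutes with reduction modulo $p$ and with the Brauer homomorphism, so Brauer induction is $\cG$-equivariant. It is also constant on $N_G(Q)$-orbits, and the Third Main Theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem:comp}
Suppose that $G/O_{p'}(G)$ has a component $L$ of type $S$, and that every almost simple group with socle $S$ has \RR{}. Then $G$ has \RR{}.
\end{lemma}

\begin{proof}
We may assume $O_{p'}(G)=1$. Let $Q\in\Syl_p(C_G(L))$ and $C=C_G(Q)$. Every other component has a non-central element in $Q$, so is normalized by $C$. Hence $L\nor C$. Now $C_C(L)=Z(Q)\times O$ for a $p'$-group $O$, and $C/C_C(L)$ is almost simple with socle $S$. Apply Lemma~\ref{lem:basic}(a) and (c).
\end{proof}

\begin{definition}
Let $S$ be nonabelian simple. We call $\theta\in\Irr(S)$ \emph{good} if it has an extension $\hat\theta$ to $\Aut(S)_\theta$ that is fixed by the stabilizer of $\theta$ in $\Aut(S)\times\cG$.
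\end{definition}

The trivial character is good, as is any $\theta$ with $\Aut(S)_\theta=S$. If $\Out(S)$ is cyclic of odd order, every real $\theta$ is good: take its unique real extension. If $|\Out(S)|=2$, every $\theta$ of odd degree is good: take the extension with trivial determinant.

\begin{lemma}\label{lem:tensor}
Let $S^n\nor G$ and $\theta=\theta_1\times\dots\times\theta_n$, with each $\theta_i\in\Irr(S)$ good. If the $G$-orbit of $\theta$ is rational, then a rational irreducible character of $G$ lies over $\theta$. If $\theta$ is real, then a real one does.
\end{lemma}

\begin{proof}
We may choose the extensions of the good characters $\Aut(S)\times\cG$-equivariantly. For $y\in G_\theta$ put $\hat\theta(y)=\prod_i\hat\theta_i(y^{m_i})$. Here $i$ runs over representatives of the cycles of $y$ on the factors, $m_i$ is the cycle length, and $y^{m_i}$ is viewed as an automorphism of the $i$th factor. This is the usual tensor-induced extension of $\theta$ (see \cite[Ch.~10]{Nav18}). The formula is $G\times\cG$-equivariant, so $\hat\theta^G$ is as required.
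\end{proof}

\subsection{Groups of Lie Type}\label{sec:lie}
We refer to \cite{GM,GLS} for this subsection. Let $S$ be simple of Lie type in characteristic $c$, not a Suzuki or Ree group. Write $S=[\tilde S,\tilde S]$, where $\tilde S=\mathbf G^F$ and $\mathbf G$ is adjoint. Then $\Aut(S)=\tilde S\rtimes D$, with $D$ generated by field and graph automorphisms. Let $\mathbf H$ be the simply connected dual group, $H=\mathbf H^F$, and $Z=Z(H)$.

Let $U\in\Syl_c(S)$ be the standard unipotent subgroup. Define a nondegenerate linear character $\psi$ of $U$ by summing the simple root coordinates, taking the trace to $\F_c$, and applying a nontrivial character of $\F_c$. It is $D$-invariant. The Gelfand--Graev character $\Gamma=\psi^{\tilde S}$ is multiplicity-free, with exactly one constituent $\rho_s$ in each Lusztig series $\cE(\tilde S,s)$, for $s\in H$ semisimple. Galois automorphisms act on the labels $s$ by power maps, $D$ acts by the dual automorphisms, and $\Irr(\tilde S/S)\cong Z$ acts by multiplication. By Frobenius reciprocity, $(\rho_s)_S$ and $\psi^S$ have a unique common constituent $\theta_s$, and it has multiplicity one in each.

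\begin{lemma}\label{lem:GG}
Let $s\in H$ be semisimple.
\begin{itemize}
\item[(a)] If $\gcd(|s|,|Z|)=1$, or if $\rho_s$ is $\Aut(S)\times\cG$-invariant, then $\theta_s$ is good.
\item[(b)] Let $s$ be rational. If $s$ is not conjugate to $sz$ for any $1\ne z\in Z$, or if $S=\PSL_n^\epsilon(q)$ with $n$ odd, then $\theta_s$ is rational.
\item[(c)] If $p\ne c$ and $s$ is a non-central $p'$-element, then $\theta_s\notin\Irr(B_0(S))$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\in\F_c^\times$, let $t_j\in\tilde S$ be the torus element on which every simple root takes the value $j$. The $t_j$ commute with $D$ and carry $\psi$ to its Galois conjugates. So $\hat\Gamma=(\psi\times1_D)^{\Aut(S)}$ is a rational extension of $\Gamma$.

An element of $\Aut(S)\times\cG$ fixing $\theta_s$ sends $\rho_s$ to some $\rho_{sz}$ with $|sz|=|s|$. Under either hypothesis of (a), it therefore fixes $\rho_s$. Take the unique constituent over $\rho_s$ of the restriction of $\hat\Gamma$ to $\Aut(S)_{\rho_s}$. Its restriction to $\Aut(S)_{\theta_s}$ has a unique constituent over $\theta_s$, and this is the required extension.

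In (b), $\rho_s$ is rational. In the first case $(\rho_s)_S=\theta_s$. In the second, $t_j$ is the image of $\operatorname{diag}(j^{(n-1)/2},\dots,j^{-(n-1)/2})$ and lies in $S$, so $\psi^S$ is rational too.

For (c), the blocks of $\tilde S$ are distributed among disjoint sets $\cE_p(\tilde S,t)$, indexed by the classes of semisimple $p'$-elements $t$ \cite{BM}. A block covering $B_0(S)$ contains a linear character, so its label $t$ is central.
\end{proof}

For $S=\PSL_2(q)$ with $q\equiv\delta\pmod4$, $\delta=\pm1$, and $|s|=4$, the two constituents of $(\rho_s)_S$ are the \emph{Weil characters}. They are good by (a), have degree $(q+\delta)/2$, and have field of values $\Q(\sqrt{\delta q})$. For odd $p$, they lie in one block if $p\mid q-\delta$ and have defect zero if $p\mid q+\delta$.

\section{Almost Simple Groups}\label{sec:simple}

\begin{theorem}\label{thm:as}
Let $S$ be nonabelian simple, with $p\mid|S|$ and $(S,p)$ not exceptional. Then every group $A$ with $S\le A\le\Aut(S)$ has \RR{}.
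\end{theorem}

We prove this in the next two subsections, by induction on $|S|$. By Lemma~\ref{lem:tensor}, it is enough to find a good rational character outside $B_0(S)$.

\subsection{Alternating and Sporadic Groups}
Let $S=A_n$ with $n\ge7$. For $p=2$ we use the partitions from \cite[Lem.~3.1]{MS}: $(n-1,1)$ for odd $n$ and $(n-3,2,1)$ for even $n$. For odd $p$, let $t$ be the residue of $n$ modulo $p$. If $t=0$, take $(n-2,2)$, whose $p$-core is $(p-2,2)$, or $(4,2)$ when $p=3$. If $t=2$, take $(n-2,1,1)$, with core $(p,1,1)$. Otherwise take $(n-1,1)$, with core $(p,1)$ or $(t-1,1)$. In all cases the partition is not self-conjugate, and its core is neither a row nor a column. So the corresponding rational character of $S_n$ restricts to an irreducible character outside $B_0(A_n)$.

Now let $S$ be sporadic or the Tits group. The data we use are in \cite{Atlas} and \cite[Sec.~5.3]{GLS}. In Table~\ref{tab:spor}, an entry $p{:}\,T$ means that $C_S(y)$ has a component of type $T$ for some $y$ of order $p$. In each such entry $p\mid|T|$ and $(T,p)$ is not exceptional. By induction and Lemma~\ref{lem:comp}, $C_A(y)$ has \RR{}, and hence so does $A$.

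\begin{table}[ht]
\caption{Sporadic groups and the Tits group}\label{tab:spor}
\small
\begin{tabular}{lll}
\hline
$S$ & Components & Degrees\\ \hline
$M_{11}$ & & 45, 55\\
$M_{12}$ & $2{:}\,A_5$ & 45, 99\\
$M_{22}$ & & 99, 385\\
$M_{23}$ & & 231, 1035\\
$M_{24}$ & & 23, 10395\\
${}^2F_4(2)'$ & & 325, 675\\
$J_1$ & $2{:}\,A_5$ & 77, 209\\
$J_2$ & $2{:}\,A_5$; $3{:}\,A_6$ & 175\\
$J_3$ & $3{:}\,A_6$ & 1615, 2432\\
$J_4$ & $3{:}\,M_{22}$ & 889111, 393877506\\
$HS$ & $5{:}\,A_5$ & 693\\
$McL$ & $2{:}\,A_8$ & 5103, 9625\\
$Suz$ & $2{:}\,\PSL_3(4)$; $3{:}\,\PSU_4(3)$ & 75075\\
$Co_3$ & $2{:}\,M_{12}$; $5{:}\,A_5$ & 1771\\
$Co_2$ & $3{:}\,\PSU_4(2)$; $5{:}\,A_5$ & 1771, 1835008\\
$Co_1$ & $2{:}\,G_2(4)$; $3{:}\,Suz$; $5{:}\,J_2$; $7{:}\,A_7$ & 299\\
$He$ & $2{:}\,\PSL_3(4)$; $3{:}\,A_7$; $5{:}\,A_5$; $7{:}\,\PSL_2(7)$ & 1275\\
$HN$ & $2{:}\,HS$; $3{:}\,A_9$; $5{:}\,\PSU_3(5)$ & 9405\\
$Th$ & $3{:}\,G_2(3)$; $7{:}\,\PSL_2(7)$ & 248, 30875, 30507008\\
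$Fi_{22}$ & $2{:}\,\PSU_6(2)$; $3{:}\,\PSU_4(3)$; $5{:}\,A_5$ & 1001\\
$Fi_{23}$ & $2{:}\,Fi_{22}$; $3{:}\,\Omega_7(3)$; $5{:}\,A_7$ & 782, 3588\\
$Fi_{24}'$ & $2{:}\,Fi_{22}$; $3{:}\,\mathrm{P}\Omega_8^+(3)$; $5{:}\,A_9$; $7{:}\,A_7$ & 8671, 57477\\
$Ru$ & $2{:}\,\Sz(8)$; $3{:}\,A_6$; $5{:}\,A_5$ & 406\\
$O'N$ & $2{:}\,\PSL_3(4)$; $3{:}\,A_6$ & 58653, 116963\\
$Ly$ & $2{:}\,A_{11}$; $3{:}\,McL$ & 45694, 38734375\\
$B$ & $2{:}\,{}^2E_6(2)$; $3{:}\,Fi_{22}$; $5{:}\,HS$; $7{:}\,\PSL_3(4)$ & 4371, 96255\\
$M$ & $2{:}\,B$; $3{:}\,Fi_{24}'$; $5{:}\,HN$; $7{:}\,He$; $11{:}\,M_{12}$; $13{:}\,\PSL_3(3)$ & 196883, 21296876\\ \hline
\end{tabular}
\end{table}

For seven further pairs, the centralizer of an element of order $p$ has \RR{} by inspection, and Lemma~\ref{lem:basic} applies. These centralizers are $3\times D_{10}$ and $5\times S_3$ in $J_1$; $5\times2^3.\PSL_3(2)$ and $7\times S_5$ in $J_4$; $19\times2$ in $B$; $2\times\Aut(A_6)$ in $HS$; and $3\times\Aut(\PSL_2(8))$ in $Co_3$. For the last two, use rational characters of degrees $16$ and $27$.

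The last column of Table~\ref{tab:spor} lists degrees of rational irreducible characters. For each remaining non-exceptional $p$, one of these characters $\theta$ satisfies one of the following: $\theta(1)_p=|S|_p$; or $\theta(1)_p=|S|_p/p>1$; or $|S|_p=p$ and $\theta(1)\not\equiv\pm1\pmod p$. By Brauer's theory of blocks of defect at most one, $\theta\notin\Irr(B_0(S))$. If $p=2$, apply Lemma~\ref{lem:basic}(b). If $p$ is odd, then $\Out(S)=1$ or $\theta$ can be taken of odd degree, so $\theta$ is good.

\subsection{Groups of Lie Type}
If $p=c$, the Steinberg character is good, rational, and of defect zero. So let $p\ne c$.

The groups $\Sz(q)$, ${}^2G_2(q)$, and ${}^2F_4(q)$ have rational elements of order $5$, of orders $2$ and $7$, and of orders $3$ and $5$, respectively, already over the prime field. As $(S,p)$ is not exceptional, one of them is a $p'$-element. The corresponding semisimple character is rational and lies outside $B_0(S)$. It is good because $\Out(S)$ is cyclic of odd order.

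For the other groups we use Lemma~\ref{lem:GG}. Let $\alpha$ be the highest root of $\mathbf H$. If $\zeta$ has order $3$ or $4$, the $\mathbf H$-class of $\alpha^\vee(\zeta)$ is rational and stable under the symmetries of the root system. It is thus $F$-stable and, since centralizers of semisimple elements are connected, meets $H$ in a single class. Any $s$ in this class satisfies Lemma~\ref{lem:GG}(a), because exceptional graph automorphisms occur only when $Z=1$.

\emph{Case 1: $3\notin\{p,c\}$.} Take $|\zeta|=3$. If $s$ is conjugate to $sz\ne s$, then $|z|=3$, so $\mathbf H$ has type $A_{n-1}$ or $E_6$. The Brauer trace of $s$ on the minimal module is $n-3$ or $9$, and it must vanish. Hence $n=3$. So Lemma~\ref{lem:GG}(b) always applies.

\emph{Case 2: $p$ and $c$ are odd, and the type is not $A_1$.} Take $|\zeta|=4$. On a minuscule module the eigenvalues of $s$ lie in $\{1,\zeta,-\zeta\}$, the last two with equal multiplicity. The eigenvalue $1$ occurs since $\alpha^\vee(-1)$ is not central, so the Brauer trace is nonzero. Each $1\ne z\in Z$ acts as a nontrivial scalar on some minuscule module. Hence $s$ is not conjugate to $sz$.

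\emph{Case 3: $\{p,c\}=\{2,3\}$, and the type is not $A_1$ or $A_2$.} For $G_2(q)$ and ${}^3D_4(q)$, take $s\in G_2(c)$ of order $7$. Otherwise $H$ contains a central quotient of $\Sp_4(c)$, and we take $s$ of order $5$ in it. These elements are rational, and $\gcd(|s|,|Z|)=1$ unless $H=\SL_n^\epsilon(q)$. In that case we use the natural embedding. The eigenvalues of $s$ show that $\rho_s$ is $\Aut(S)\times\cG$-invariant, and the Brauer trace $n-5$ vanishes only for the odd value $n=5$. So Lemma~\ref{lem:GG} applies again.

The remaining cases need the following lemma, in which exceptional pairs are allowed.

\begin{lemma}\label{lem:even}
Let $S\le A\le\Aut(S)$ with $|A:S|$ even. Then $A$ has \RR{} if
\begin{itemize}
\item[(a)] $p\ge5$ and $S=\PSL_2(3^f)$ with $f$ odd; or
\item[(b)] $p=3$ and either $S=\PSL_2(q)$ with $3\nmid q$, or $S=\PSL_3^\epsilon(q)$ with $3\mid q+\epsilon$.
\end{itemize}
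\end{lemma}

\begin{proof}
In all cases $\Out(S)$ is abelian. In (a), $\PGL_2(3^f)$ has odd index in $A$, and it has \RR{} because of $\rho_s$ with $|s|=4$.

In (b), $P\in\Syl_3(S)$ is cyclic and is inverted in $S$. So if $A_1/S\in\Syl_2(A/S)$, then $A_1=SC_{A_1}(P)$. A character of $A/S$ of order $2$ thus takes the value $-1$ on a class of $A_1$ of length prime to $3$. It therefore lies outside the principal block.
\end{proof}

\emph{Case 4: the remaining non-exceptional pairs.} First let $S=\PSL_2(3^f)$ and $p\ge5$. If $f$ is even, the Weil characters are rational, and we are done. If $f$ is odd, then $p\mid3^f+1$, and they lie in a common block, which is rational.

In all other cases $p=3$. If $S=\PSL_3^\epsilon(q)$, then $3\mid q+\epsilon$, and the unipotent character of degree $q(q+\epsilon)$ is rational of defect zero. If $S=\PSL_2(q)$, then $q$ is odd and $q\not\equiv\pm5\pmod{24}$. So either $3\mid q-\delta$, and the Weil characters share a block, or $8\mid q-\delta$. In the latter case a character of order $4$ of the torus of order $(q-\delta)/2$ gives a rational irreducible character outside $B_0(S)$.

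Thus $S$ has \RR{}. So does $A$, by Lemma~\ref{lem:basic}(b) if $|A:S|$ is odd and by Lemma~\ref{lem:even} otherwise. This proves Theorem~\ref{thm:as}. \qed

\medskip
We have also seen that \emph{every nonabelian simple group has a nontrivial good rational character}: the Steinberg character, the character labelled by $(n-1,1)$, or one from Table~\ref{tab:spor}.

\subsection{The Exceptional Pairs}
We say that the pairs in the last two rows of Table~\ref{tab:exc} have \emph{Weil type}. For these, $q\equiv\pm3\pmod8$ and the Weil characters have defect zero.

\begin{proposition}\label{prop:exc}
Let $(S,p)$ be exceptional and $S^n\nor G$. The following are equivalent.
\begin{itemize}
\item[(i)] Some non-principal block of $S^n$ has rational $G$-orbit.
\item[(ii)] $S^n$ contains a rational element of $G$ whose order lies in $\pi(S,p)$.
\item[(iii)] Some rational irreducible character of $G$ lies over a non-principal block of $S^n$.
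\end{itemize}
Moreover, $S$ does not have \RR{}. If $p$ is odd, then $S$ has a good real character outside $B_0(S)$.
\end{proposition}

\begin{proof}
Let $\ell\in\pi(S,p)$, and let $\mathcal C_\ell$ be the set of classes of elements of order $\ell$ in $S$. If $\sigma\in\cG$ raises $\ell$th roots of unity to the power $j$, let it act on $\mathcal C_\ell$ by the power $j^{-1}$. We will construct
\begin{itemize}
\item a set $\cX_\ell$ of good characters outside $B_0(S)$, isomorphic to $\mathcal C_\ell$ as an $\Aut(S)\times\cG$-set;
\item an equivariant map from the blocks of $S$ to $\cX_\ell\cup\{1_S\}$,
\end{itemize}
such that each non-principal block has nontrivial image for some $\ell$. Applied coordinatewise, these give (i)$\Rightarrow$(ii) and, with Lemma~\ref{lem:tensor}, (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(i) is clear.

For the groups in the first four rows of Table~\ref{tab:exc}, all non-principal $2$-blocks have defect zero (see \cite{Landrock,Atlas}), and $M_{22}$, $M_{24}$ have none. For $M_{11}$, $M_{23}$, ${}^2F_4(2)'$, and $J_4$ there are $2$, $2$, $2$, and $3$ characters of defect zero, of degrees $16$, $896$, $2048$, and $1981808640$. They form one Galois orbit, with values in the $\ell$th cyclotomic field, and their number is $|\mathcal C_\ell|$. The outer automorphism of the Tits group interchanges both the two characters and the two classes. So these characters form a suitable $\cX_\ell$.

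For Weil type and $\ell=c$, let $\cX_c$ consist of the Weil characters. Both they and the two unipotent classes are fixed by field automorphisms, and are interchanged by the diagonal automorphism and by the non-squares modulo $c$. Map their blocks to them, and all other blocks to $1_S$.

Finally let $S$ be of Lie type and $\ell\ne c$, so that $\ell\nmid|Z|$. Put $\cX_\ell=\{\theta_s:|s|=\ell\}$, using semisimple characters for $\Sz(q)$. As $S\cong H/Z$, both $\cX_\ell$ and $\mathcal C_\ell$ are labelled by the classes of elements of order $\ell$ in $H$. Each element of $\Aut(S)\times\cG$ acts on these two sets by mutually inverse power maps. Since $\F_\ell^\times$ is abelian, the two actions are isomorphic.

A block $b$ of $S$ is covered by a block in some $\cE_p(\tilde S,s)$, and the class of the $\ell$-part $s_\ell$ depends only on $b$. Map $b$ to $1_S$ if $s_\ell=1$, and otherwise to $\theta_t$, where $t=s_\ell^{|s_\ell|/\ell}$. If all the $s_\ell$ are trivial, then either $s$ is central, or we have Weil type and $|s|=4$. In the second case $b$ consists of a Weil character. In the first case $b$ is principal, because here $\cE_p(\tilde S,1)$ is a single block \cite{FS,Broue,Burkhardt}. This completes the construction.

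When $G=S$, condition (ii) fails. Indeed, in the first two constructions $\cG$ has no fixed point on $\mathcal C_\ell$. In the third, a subgroup of order $\ell\ge5$ has automizer of order at most $3$, except in $\Sz(q)$, where $\ell\ge7$ and the order is at most $4$.

Now let $p$ be odd. For $\Sz(q)$ all semisimple characters are real. Otherwise, regarding $A_5$ as $\PSL_2(4)$, some $\ell\in\pi(S,p)$ divides $q^2-1$; for Weil type take $\ell\mid(q-\delta)/4$. An element $s\in\SL_2(q)\le H$ of order $\ell$ is real, and hence so is $\theta_s$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $(S,p)$ be exceptional, not of Weil type. Then $S$ has a real element $y$ of order $p$, with $\Aut(S)$-stable class, that fixes a nonzero vector in every irreducible module of odd characteristic different from $p$.
\end{lemma}

\begin{proof}
For $p=2$ take a $2$-central involution; it cannot act as $-1$. For $S=\PSL_3^\epsilon(2^f)$ take the image of $\operatorname{diag}(1,\zeta,\zeta^2)$, with $|\zeta|=3$. Together with a permutation matrix it generates a group $C_3\times C_3$ whose nontrivial elements are all conjugate to $y$, and one of them has a fixed vector.

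In $\PSL_2(2^f)$ and $\Sz(2^f)$ there is one class of elements $y$ of order $p$. Each lies in a Frobenius group of order $p(p-1)$, which meets every class of $2$-elements. Let $\varphi$ be the Brauer character of an absolutely irreducible module on which $y$ has no fixed vector. Then $\varphi(y)=-\varphi(1)/(p-1)$, and $\varphi$ vanishes on nontrivial $2$-elements, so $|S|_2$ divides $\varphi(1)$.

The Sylow subgroups of odd order are cyclic, and the Brauer trees have at most $p-1$ edges. So $\varphi$ is an alternating sum of at most $(p-1)/2$ ordinary irreducible characters $\chi$. The character tables give $|\chi(y)|\le p-1$, whence $|S|_2\le\varphi(1)\le(p-1)^3/2$. This leaves only $S=A_5$, with $\varphi$ the reduction of the character of degree $4$. But then $\varphi(y)=1$.
\end{proof}

\section{Rational Elements and Characters}\label{sec:up}

In this section $r$ is an odd prime, $k=\overline{\F}_r$, and $a$ is a generator of $\F_r^\times$. Let $\omega$ be the $r$-adic root of unity of order $r-1$ that lifts $a$. For an $r'$-element $g$ acting on a group $Y$, put
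\[
\cW_g(Y)=\{x\in Y: x\text{ is an $r$-element and }x^g=x^\omega\}.
\]
An element of order $r$ in $X$ is rational if and only if it lies in $\cW_g(X)$ for some $r'$-element $g\in X$.

Call an eigenvalue in $k^\times$ \emph{large} if its order is divisible by $r-1$. An element with a large eigenvalue has a power of $r'$-order with eigenvalue $a$. Considering one prime divisor of $r-1$ at a time, we see that every coset of $\F_r^\times$ in $k^\times$ contains a large element.

\subsection{Lifting Rational Elements}
The first lemma is of a familiar kind; compare \cite[Sec.~5]{NT}.

\begin{lemma}\label{lem:lift}
Let $g$ be an $r'$-element.
\begin{itemize}
\item[(a)] If $g$ acts on an $r$-group $R$ and normalizes $R_0\nor R$, then $\cW_g(R)\to\cW_g(R/R_0)$ is surjective. It is injective if $\cW_g(R_0)=1$.
\item[(b)] If $g\in X$ and $B\nor X$, then each $\bar x\in\cW_g(X/B)$ lifts to $\cW_{g'}(X)$ for some $r'$-element $g'\in gB$.
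\end{itemize}
In particular, if $N\nor X$ contains no rational element of $X$ of order $r$, then no element of $X$ has a large eigenvalue on an elementary abelian $r$-section of $N$ that it normalizes.
\end{lemma}

\begin{proof}
By Maschke's theorem, a minimal $g$-invariant subgroup of $R$ mapping onto $\gen{\bar x}\neq1$ is cyclic, and $g$ acts on it by $\omega$. For injectivity, induction reduces us to the case $R_0\le Z(R)$. There $x,xz\in\cW_g(R)$ implies $z\in\cW_g(R_0)$. For (b), the Frattini argument gives $g'$ normalizing a Sylow $r$-subgroup of the preimage of $\gen{\bar x}$, and (a) applies.
\end{proof}

\begin{lemma}\label{lem:jordan}
If $x\in\cW_g(X)$ has a Jordan block of size at least $d$ on a $kX$-module $W$, then $g$ has eigenvalues $\nu,\nu a,\dots,\nu a^{d-1}$ on $W$, for some $\nu$. One of these is large if $d\ge r-1$, or if $r=23$ and $d\ge4$.
\end{lemma}

\begin{proof}
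Put $W_i=W(x-1)^i$. Then $x-1$ induces surjections $W_i/W_{i+1}\to W_{i+1}/W_{i+2}$ that multiply the eigenvalues of $g$ by $a$. For $r=23$, each of the primes $2$ and $11$ excludes at most one residue class of exponents.
\end{proof}

By the classification, a simple group whose Schur multiplier has order divisible by $r\ge5$ is some $\PSL_n^\epsilon(q)$ with $r\mid\gcd(n,q-\epsilon)$. It contains $S_r$, embedded by permutation matrices multiplied by their signs. For $r=3$, such a group involves $S_3$, as do all nonabelian simple groups other than $\Sz(q)$ and $\PSL_2(3^f)$ with $f$ odd. Hence
\begin{equation}\label{eq:mult}
\text{a simple group with multiplier of order divisible by $r$ has a rational element of order $r$.}
\end{equation}

\begin{definition}
A group $X$ is \emph{tame} if, for each $r'$-element $g\in X$, every $x\in\cW_g(X)$ centralizes every $r'$-subgroup normalized by both $x$ and $g$.
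\end{definition}

\begin{lemma}\label{lem:tame}
Suppose that $r$ is not a Fermat prime. Let $X$ be tame, $B\nor X$, and $g\in X$ an $r'$-element.
\begin{itemize}
\item[(a)] Every section of $X$ is tame.
\item[(b)] If $B$ is minimal normal and not an $r$-group, then its Schur multiplier is an $r'$-group, and each element of $\cW_g(X/B)$ lifts to $\cW_g(C_X(B))$.
\item[(c)] The map $\cW_g(X)\to\cW_g(X/B)$ is surjective. It is injective if $B$ is solvable and contains no rational element of $X$ of order $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Subgroups are clearly tame. Suppose that $g$ and $\bar x\in\cW_g(X/B)$ normalize an $r'$-group $U/B$. Let $U_\ell\in\Syl_\ell(U)$, with $\ell\ne r$. By the Frattini argument and Lemma~\ref{lem:lift}(b), the coset $\bar xU$ contains an element of some $\cW_{g'}(N_X(U_\ell))$, with $g'\in N_X(U_\ell)$. This element centralizes $U_\ell$, and its image is $U/B$-conjugate to $\bar x$ by Sylow's theorem. So $\bar x$ centralizes a Sylow $\ell$-subgroup of $U/B$ for every $\ell$, and hence centralizes $U/B$.

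(b) If $B$ is an $r'$-group, the lift given by Lemma~\ref{lem:lift}(b) centralizes $B$. It is then the only $r$-element in its coset, so it lies in $\cW_g(X)$.

Let $B=S^n$ be nonabelian, and note that $r\ge7$. Suppose that $r$ divides the order of the multiplier, and consider $S_r\le\SL_r^\epsilon(q)$. If $\epsilon=1$, it normalizes the unipotent radical of the stabilizer of the line spanned by $(1,\dots,1)$. If $\epsilon=-1$, it normalizes the $r'$-part of the diagonal subgroup. This part is nontrivial, since $q+1$ cannot be a power of the non-Fermat prime $r$. In both cases an $r$-cycle acts nontrivially, contrary to tameness.

It remains to show that $\cW_g(X/BC_X(B))=1$, and we may assume $C_X(B)=1$. Let $1\ne\bar x\in\cW_g(X/B)$. Let $D\le S$ be solvable with $\Aut(S)$-stable class, and let $U$ be a Hall $r'$-subgroup of $D$. As in (a), $\bar x$ has a lift normalizing $D^n$ and centralizing $U^n$. Taking $D\in\Syl_2(S)$ shows that $\bar x$ normalizes every simple factor. So $S$ is of Lie type, and on some factor $\bar x$ induces a nontrivial field automorphism modulo inner-diagonal ones.

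Now let $D$ be a Borel subgroup. If $S$ has characteristic $r$, then $U$ is a Cartan subgroup, on which such an automorphism acts nontrivially. Otherwise $U$ contains the unipotent radical, whose centralizer in $\Aut(S)$ lies in $S$ \cite[Cor.~3.1.4]{GLS}. Both cases are impossible.

(c) By induction we may assume that $B$ is minimal normal. Use Lemma~\ref{lem:lift}(a) if $B$ is an $r$-group, and (b) and its first paragraph otherwise.
\end{proof}

\subsection{Constructing Characters}
Fix an $r'$-element $g$. Let $\Delta$ be the abelian group of pairs $(i,\sigma)\in\Z\times\cG$ such that $\sigma$ raises $r$th roots of unity to the power $a^i$. For a $g$-invariant group $Y$, it acts on $\K Y$ by $\alpha y\mapsto\sigma(\alpha)y^{g^i}$, and hence on $\Irr(Y)$. Since $\Delta$ maps onto $\cG$, \emph{a $\Delta$-fixed character has rational $\gen g$-orbit}.

Fix $\gamma=(1,\sigma)\in\Delta$. A character $\lambda$ of an elementary abelian $r$-group is fixed by $\gamma$, or equivalently by $\Delta$, exactly when $\lambda(v^g)=\lambda(v)^a$ for all $v$. A nontrivial such character exists exactly when $g$ has eigenvalue $a$.

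\begin{proposition}\label{prop:up}
Let $L\le Y$ be normal subgroups of $X=Y\gen g$. Let $\theta\in\Irr(L)$ be $\Delta$-fixed, with $\theta(1)o(\theta)$ a power of $r$. Assume one of the following.
\begin{itemize}
\item[(A)] The element $g$ does not have eigenvalue $a$ on any $g$-invariant elementary abelian $r$-section of $Y/L$, and all simple sections of $Y/L$ have multiplier of order prime to $r$.
\item[(B)] The prime $r$ is not a Fermat prime, $X/L$ is tame, and $\theta$ has a $\Delta$-fixed extension $\varphi$ to a $g$-invariant subgroup $A\le Y$ with $\cW_g(Y_\theta/L)\subseteq A/L$.
\end{itemize}
Then some $\Delta$-fixed irreducible character of $Y$ lies over $\theta$.
\end{proposition}

\begin{proof}
We use induction on $|Y:L|$. By the Clifford correspondence, we may assume that $\theta$ is $Y$-invariant. In case (A) put $A=L$ and $\varphi=\theta$. In case (B) shrink $A$ so that $\cW_g(Y/L)$ generates $A/L$.

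Let $B/L\le Y/L$ be a chief factor of $X$. It suffices to find a $\Delta$-fixed $\eta\in\Irr(B|\theta)$, with $\eta(1)o(\eta)$ a power of $r$, which in case (B) again has the required extension. We use the following fact \cite[Lem.~6.8]{Nav18}. If $L\le A_1\le A_\eta$, and $\eta$ and $\varphi$ agree on $A_1\cap B$, then $\eta$ and $\varphi_{A_1}$ have a unique common extension to $A_1B$. It is $\Delta$-fixed when $\eta$ is $\Delta$-fixed and $A_1$ is $g$-invariant.

\emph{Suppose that $B/L$ is not an $r$-group.} By \cite[Cor.~8.16]{Is}, $\theta$ extends over every $r'$-subgroup of $B/L$, uniquely subject to having determinantal order a power of $r$. So the obstruction to extending $\theta$ to $B$ has $r$-power order, and it vanishes by (A) or Lemma~\ref{lem:tame}(b). As $B/L$ is an $r'$-group or perfect, $\theta$ has a unique extension $\eta$ with $o(\eta)$ a power of $r$. It is fixed by $Y$ and $\Delta$.

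In case (B), let $A_1/L$ be generated by the elements of $\cW_g(Y/L)$ that centralize $B/L$. Then $(A_1\cap B)/L$ is an $r'$-group, and $o(\varphi)$ is a power of $r$ since $A/L$ is generated by $r$-elements. So $\eta$ and $\varphi$ agree on $A_1\cap B$. By Lemma~\ref{lem:tame}(b), $A_1B/B$ contains $\cW_g(Y/B)$, as required.

\emph{Suppose that $B/L$ is an $r$-group.} Put $U=A\cap B$. Then $g$ does not have eigenvalue $a$ on $B/U$. The radical of the alternating form that $\theta$ defines on $B/L$ \cite[Sec.~2]{Is73} is $X$-invariant, because $\theta^g$ is Galois conjugate to $\theta$. So $\theta$ either extends to $B$ or is fully ramified in $B$.

If $\theta$ extends, then $\Irr(B/U)$ permutes the extensions of $\varphi_U$ to $B$ regularly. Since $\gamma$ fixes no nontrivial character of $B/U$, it fixes exactly one extension $\eta$. As $\Delta$ is abelian, $\eta$ is $\Delta$-fixed. In case (B) take $A_1=A_\eta$. By Lemma~\ref{lem:lift}(a), $A_1B/B$ contains $\cW_g(Y_\eta/B)$.

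If $\theta$ is fully ramified, the unique $\eta\in\Irr(B|\theta)$ is $\Delta$-fixed. This finishes case (A). In case (B), Lemma~\ref{lem:lift}(a) shows that it is enough to extend $\eta$ to a $\Delta$-fixed character of $AB$. The character $\varphi_U$ is fully ramified in its stabilizer $B_1\le B$. If the character of $B_1$ over it has a $\Delta$-fixed extension to $AB_1$, then that extension induces to the one we want. Replacing $(L,B)$ by $(U,B_1)$, we may thus assume that $A\cap B=L$ and that $g$ does not have eigenvalue $a$ on $W=B/L$.

Let $e$ be the central idempotent of $\theta$. Then $e\K B=e\K L\otimes\mathcal S$, where $\mathcal S$ is the centralizer of $L$. The algebra $\mathcal S$ is a full matrix algebra, graded by $W$ with one-dimensional components. As $\K$ is a splitting field for all subgroups of $B$, each component contains exactly $r$ elements $u$ with $u^r=e$. These form a Heisenberg group $\cH$ of exponent $r$, with $\cH/Z(\cH)=W$. Now $\gamma$ acts on $W$ as $g$ and on $Z(\cH)$ as the $a$th power. So the eigenvalues of $g$ on $W$ are stable under $\nu\mapsto a/\nu$, and $1$ is not among them.

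The automorphisms of $\cH$ that centralize $Z(\cH)$ and invert $W$ form a coset of $\Inn(\cH)\cong W$. Exactly one of them, say $\iota$, is fixed by $\gamma$, and it is then fixed by $\Delta$. The group of automorphisms centralizing $Z(\cH)$ is $\Inn(\cH)\rtimes C$, where $C\cong\Sp(W)$ is the centralizer of $\iota$. Since $\gamma$ commutes with $\iota$, it acts on $\cH$ with order prime to $r$.

Let $\tau$ be the automorphism of $\cH$ induced by some $x\in\cW_g(A/L)$. Both $\tau$ and its projection to $C$ lie in $\cW_\gamma(\Inn(\cH)\gen\tau)$, so they are equal by Lemma~\ref{lem:lift}(a). Hence $A$ acts on $\cH$ through $C$.

The Weil representation (see \cite{Is73}) is a homomorphism $\Psi\colon C\to\mathcal S^\times$ inducing the action of $C$. It is unique because $\Sp(W)$ is perfect, so it is defined over $\K$ and is $\Delta$-equivariant. Likewise, there is a unique homomorphism $\Phi\colon A\to(e\K L)^\times$ that extends $l\mapsto el$ and affords $\varphi$, and it too is $\Delta$-equivariant. Then $bx\mapsto eb\,\Phi(x)\Psi(x)$, for $b\in B$ and $x\in A$, is a $\Delta$-equivariant representation of $AB$ whose character extends $\eta$.
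\end{proof}

\section{Normal $p'$-Subgroups}\label{sec:core}

\begin{theorem}\label{thm:core}
If $O_{p'}(G)$ contains a nontrivial rational element of $G$, then $G$ has \RR{}.
\end{theorem}

The proof occupies this section. Let $G$ be a counterexample of least order, and put $N=O_{p'}(G)$.

\subsection{First Reductions}\label{sec:first}
Let $V\le N$ be minimal normal in $G$. By minimality and Lemma~\ref{lem:basic}(a), $N/V$ contains no nontrivial rational element of $G/V$. So $|N/V|$ is odd, $V$ contains all rational elements of $G$ in $N$, and $V$ is unique. If $V$ were nonabelian, Lemma~\ref{lem:tensor} would give a rational irreducible character of $G$ that is nontrivial on $V$, and so lies outside $B_0(G)$. Hence $V$ is an elementary abelian $r$-group for a prime $r\ne p$, and $N$ is solvable. For $r=2$ we regard every eigenvalue as large.

In this section, put $\bar G=G/C_G(V)$ and $V^*=\Irr(V)$. Let $Q=O_p(G)$. If $P\not\le Q$ is a $p$-subgroup, then $N_G(P)$ is a proper subgroup without \RR{}, and $C_V(P)\le O_{p'}(N_G(P))$. So $C_V(P)$ contains no nontrivial rational element of $N_G(P)$. The Frattini argument now shows that $Q\in\Syl_p(C_G(V))$ and that, for every nontrivial $p$-subgroup $P$ of $\bar G$,
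\begin{equation}\label{eq:local}
\text{no element of $N_{\bar G}(P)$ has a large eigenvalue on $C_V(P)$ or on its dual $C_{V^*}(P)$.}
\end{equation}

Put $G_1=G/Z(Q)$, $M=C_G(Q)/Z(Q)$, and $K=C_M(V)$, and identify $N$ with its image in $M$. The group $C_G(QV)$ has the central Sylow $p$-subgroup $Z(Q)$, so $K=C_N(V)$. Hence $V$ is the only minimal normal subgroup of $G_1$ in $M$. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:M}
\text{no non-principal block of $M$ has rational $G_1$-orbit.}
\end{equation}
In particular, no irreducible character of $M$ that is nontrivial on $V$ has rational orbit.

If $r=2$, then $K=V\times O_{2'}(K)=V$, and $M\ne V$ by \eqref{eq:M}. If $r$ is odd, then \emph{$M/V$ contains a rational element of $G_1/V$ of order $r$}. Otherwise, choose an $r'$-element $g$ with eigenvalue $a$ on $V$ and a $\Delta$-fixed $1\ne\lambda\in V^*$. By Lemma~\ref{lem:lift} and \eqref{eq:mult}, Proposition~\ref{prop:up}(A) applies to $(M,V,\lambda)$, contrary to \eqref{eq:M}. In both cases $M\ne K$.

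\subsection{The Fitting Subgroup}
\begin{lemma}
We have $F(M/K)=1$.
\end{lemma}

\begin{proof}
Otherwise let $K_1/K\le M/K$ be an abelian chief factor of $G_1$, say an $\ell$-group. As $M/K$ acts faithfully and completely reducibly on $V$, we have $\ell\ne r$. Let $H$ be the normalizer in $G_1$ of a Sylow $\ell$-subgroup of $K_1$. Then $G_1=KH$ and $H\cap V=C_V(K_1)=1$. If $r$ is odd, choose an $r'$-element $g\in H$ with eigenvalue $a$ on $V$. Since $K$ is solvable and $V$ is unique, $R=F^*(M)$ is an $r$-subgroup of $K$.

Suppose that $R$ is elementary abelian, as it is when $r=2$. Put $F/R=F(K/R)$, an $r'$-group. Then $[R,F]$ is normal in $G_1$ and meets $C_R(F)\ge V$ trivially. So $[R,F]=1$, and $K=R$. Now $H\cap R$ is normal in $G_1$, and hence trivial. Choose $\lambda\in\Irr(R)$ nontrivial on $V$, and $\Delta$-fixed if $r$ is odd. Extend it trivially over $H\cap M_\lambda$ and induce to $M$. The resulting character has rational orbit, contrary to \eqref{eq:M}.

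Thus $r$ is odd and $V\le\Phi(R)$. By Lemma~\ref{lem:lift}, no element of $G_1$ has a large eigenvalue on $R/\Phi(R)$. But $g$ acts on $R$, and so on $R/\Phi(R)$, with order divisible by $r-1$. Hence $r-1$ is not a prime power, and $r$ is not a Fermat prime.

We claim that $X=M\gen g$ is tame. Suppose that $x\in\cW_{g'}(X)$ normalizes an $r'$-subgroup $U$ with $[U,x]\ne1$. Since $[U,x]\le M$ and $C_M(R)\le R$, the $r'$-group $[U,x]$ acts nontrivially on some $U\gen x$-composition factor of $R/\Phi(R)$. By Theorem~B of Hall and Higman \cite{HH}, a nontrivial $r$-element of an irreducible $r$-solvable linear group in characteristic $r$ has a Jordan block of size at least $r-1$. Lemma~\ref{lem:jordan} then gives $g'$ a large eigenvalue on $R/\Phi(R)$, which proves the claim.

By Lemma~\ref{lem:tame}(c), the map $\cW_g(H\cap M)\to\cW_g(M/K)$ is surjective and $\cW_g(M/V)\to\cW_g(M/K)$ is injective. Therefore $\cW_g(M/V)\subseteq V(H\cap M)/V$. Take a $\Delta$-fixed $1\ne\lambda\in V^*$. Proposition~\ref{prop:up}(B) applies with $A=V\rtimes(H\cap M_\lambda)$ and $\varphi=\lambda\times1$, contrary to \eqref{eq:M}.
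\end{proof}

It follows that $K=N$, and we identify $M/N$ with a normal subgroup $\bar M$ of $\bar G$. Its socle $E$ is a direct product of nonabelian simple groups, which we call \emph{factors}. We have $\bar M\le\Aut(E)$ and $C_V(E)=1$. Each factor $S$ is the type of a component of $G/N$, so $(S,p)$ is exceptional by Lemma~\ref{lem:comp} and Theorem~\ref{thm:as}. Write $E_S$ for the product of the factors isomorphic to $S$. By Proposition~\ref{prop:exc} and \eqref{eq:M},
\begin{equation}\label{eq:pi}
\text{$E_S$ contains no rational element of $\bar G$ whose order lies in $\pi(S,p)$.}
\end{equation}

\subsection{The Action of the Socle}
\begin{lemma}
The prime $r$ is odd.
\end{lemma}

\begin{proof}
Let $r=2$, so that $p$ is odd and $N=V$. By \eqref{eq:local}, elements of order $p$ act fixed-point-freely on $V$ and $V^*$. So $\bar G$ has no subgroup $C_p\times C_p$, and $E=S$ is $\PSL_2(q)$ or $\Sz(q)$. By \eqref{eq:M} and Lemma~\ref{lem:even}, $\bar M/S$ is abelian of odd order.

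We claim that some $1\ne\lambda\in V^*$ is fixed by no element of order $4$ in $S$. For $\PSL_2(q)$ there are no such elements, as $q$ is even or $q\equiv\pm3\pmod8$. For $\Sz(q)$, Martineau \cite{Martineau} proved that a module of characteristic $2$ on which an element of order $5$ is fixed-point-free is a sum of natural modules $\F_q^4$. On $\F_q^4$, an element of order $4$ fixes only the line fixed by its Sylow $2$-subgroup. There are just $q^2+1$ such lines, which proves the claim.

Let $M_0$ be the preimage of $S$ in $M$. Each involution $t\in S$ inverts an element of order $p$, so $C_V(t)=[V,t]$. If $t$ fixes $\lambda$, the square of any preimage of $t$ thus lies in $\ker\lambda$. Hence $(M_0)_\lambda/\ker\lambda$ has elementary abelian Sylow $2$-subgroups. By Gasch\"utz's theorem, $\lambda$ extends to a character of $(M_0)_\lambda$ of order $2$, and inducing it shows that $M_0$ has \RR{}. So does $M$, by Lemma~\ref{lem:basic}(b), contrary to \eqref{eq:M}.
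\end{proof}

\begin{lemma}\label{lem:orbit}
No $g\in\bar G$ has an orbit on the factors of length divisible by $r-1$.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_m$ be such an orbit, with $S_i\cong S$. Suppose first that $(S,p)$ has Weil type. Each factor of $E_S$ has two classes of elements of order $c$, interchanged by the non-square powers. As $m$ is even, some element of $\bar G$ induces an involution $\tau$ on the set of all these classes. Suppose that $\tau$ moves the class of $x$. If $\tau$ preserves the factor containing $x$, then $x$ is rational. Otherwise $x(x^\tau)^j$ is rational, for $j$ a non-square modulo $c$. Both contradict \eqref{eq:pi}.

So we may take $y_1\in S_1$ as in Lemma~\ref{lem:fixed}. Multiplying $g$ by an element of $S_1$, we may assume that $g^m$ centralizes $y_1$. Replacing $g$ and $m$ by their $r'$-parts, we may also assume that $g$ is an $r'$-element. Let $y_i\in S_i$ be the $\gen g$-conjugates of $y_1$. Then $y=y_1\cdots y_m$ commutes with $g$.

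Consider a matrix factor of the semisimple algebra $kS_i/J(kS_i)$. Its stabilizer in $\gen g$ acts on it as conjugation by a diagonalizable matrix commuting with $y_i$. So we can choose complete sets of orthogonal primitive idempotents of these algebras, commuting with the $y_i$ and permuted by $g$, such that idempotents in the same matrix factor lie in distinct $\gen g$-orbits. Call the orbit of an idempotent its \emph{label}, and the eigenvalue of $y_i$ on it its \emph{weight}. The space $V\otimes k$ is the direct sum of the images of the products $f=f_1\cdots f_m$ of these idempotents, and $g$ permutes the summands.

Let $W_1\otimes\dots\otimes W_m$ be a simple submodule of $V\otimes k$ with $W_1$ nontrivial. By Lemma~\ref{lem:fixed}, we may choose $f_i$ of weight $1$ belonging to $W_i$. We do this so that $\gen g$-conjugate modules $W_i$ receive equal labels. If some $W_j$ with $j\ne1$ is conjugate to $W_1$, replace $f_1$ and $f_j$ by idempotents with distinct labels and mutually inverse weights. This is possible for odd $p$ since $y_1$ is real, and for $p=2$ since $\dim W_1\ge3$.

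Now $f$ has nonzero image, $y$ acts trivially on that image, and some label occurs exactly once in $f$. So the $\gen g$-orbit of $f$ has length divisible by $m$. The eigenvalues of $g$ on $C_V(y)$ therefore include a coset of $\F_r^\times$, contrary to \eqref{eq:local}.
\end{proof}

Suppose that $x\in\bar M/E$ has order $r$ and $x^g=x^a$. If $x$ has an orbit of length $r$ on the factors, let $g^j$ be the least positive power of $g$ stabilizing it. Then $g^j$ acts on this orbit as an affine map with multiplier $a^j$, so $g$ has an orbit of length divisible by $r-1$. Otherwise $x$ induces an outer automorphism of order $r$ on some factor $S$. This automorphism is central in $\Out(S)$, since $\Out(S)$ is abelian, or $p=3$ and it is abelian modulo a normal subgroup of order $3$. So the $g$-orbit of $S$ has length divisible by $r-1$. Both cases contradict Lemma~\ref{lem:orbit}.

By Section~\ref{sec:first}, some $E_S$ therefore contains a rational element of order $r$. By \eqref{eq:pi}, $r\notin\pi(S,p)$, and Table~\ref{tab:exc} forces $p=2$.

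\subsection{The Prime $2$}
By \eqref{eq:local},
\begin{equation}\label{eq:four}
\text{no element of $\bar G$ with a large eigenvalue centralizes a four-group,}
\end{equation}
since some involution of the four-group would fix a nonzero vector of the eigenspace. The facts on subgroups and centralizers used below are in \cite{Atlas}.

As $S$ contains a four-group, \eqref{eq:four} gives $r\ne3$. So $S$ is sporadic or the Tits group. Suppose that $r=5$. If $S\ne M_{11}$, then $S$ contains $C_4\times C_2$, contrary to \eqref{eq:four}. In $M_{11}$, an element $g$ of order $8$ in the Frobenius group $3^2{:}8$ has an eigenvalue of order $4$. The eigenvector is fixed by $g^4$, contrary to \eqref{eq:local}.

Hence $r\ge7$ and $S\in\{M_{22},M_{23},M_{24},J_4\}$. These groups contain $2^4{:}A_6\le M_{22}$, which is transitive on the $15$ nontrivial characters of $2^4$. So all of these characters occur in each nontrivial simple $kS$-module. Some $y\in A_6$ of order $3$ centralizes a four-group $C\le2^4$. Using a character that is nontrivial on both $C$ and $[2^4,y]$, we see that an element of $yC$ has an eigenvalue of order $6$. So $r\ne7$ by \eqref{eq:four}.

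If a group has a self-centralizing Sylow subgroup $\gen x$ of order $r$, the Green correspondence shows that the largest Jordan block of $x$ on a simple module $W$ has size $\min(r,\dim W)$. For $r=11$, this and Lemma~\ref{lem:jordan} give a large eigenvalue to an element of order $10$ in $11{:}10\le M_{24}\le J_4$. That element centralizes a four-group in $5\times A_4$, contrary to \eqref{eq:four}. The remaining cases are
\[
(S,r)=(M_{22},11),\ (M_{23},23),\ (M_{24},23),\ (J_4,23),\ (J_4,29),\ (J_4,31),\ (J_4,43).
\]
In each, a Sylow $r$-subgroup has order $r$ and is self-centralizing in $\Aut(S)$. Its automizer in $S$ has order $e=5,11,11,22,28,10,14$, respectively, so $t=(r-1)/e\le3$. Nontrivial simple modules have dimension at least $15$, and at least $110$ for $J_4$, because of its subgroup $11^{1+2}$ with rational center. So on every such module an element of order $r$ has a Jordan block of size $r$, except that for $M_{23}$ and $M_{24}$ the size is only known to be at least $15$.

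\begin{lemma}\label{lem:trans}
If $g\in\bar G$ is an $r'$-element with $\cW_g(E_S)\ne1$, then $g$ is transitive on the factors of $E$. Moreover, $E\cong S^m$ with $m\in\{1,t\}$.
\end{lemma}

\begin{proof}
Projecting, we obtain $1\ne x\in\cW_g(E_1)$, where $E_1\le E_S$ is the product of one $g$-orbit of factors. Suppose there is a second orbit, with product $E_2$. As in Lemma~\ref{lem:orbit}, we may multiply $g$ by an element of $E_2$ and take the $r'$-part, so that $g$ centralizes an involution $u\in E_2$. As $u$ cannot act as $-1$ on $[V,E_1]$, its fixed space there is a nonzero sum of nontrivial simple $E_1$-modules. By Lemma~\ref{lem:jordan}, $g$ has a large eigenvalue on this space, contrary to \eqref{eq:local}.

So $E=S_1\times\dots\times S_m$. Let $x_1\in S_1$ be the first coordinate of $x$. If $x_1$ is rational in $\bar G$, then $m=1$ by what we just proved. Otherwise its automizer in $\bar G$ has order $e$, and so $t\mid m$. Multiplying $g^{m/t}$ by an element of $N_{S_1}(\gen{x_1})$, we obtain $g'$ such that $g'^t$ raises $x_1$ to the power $a^t$. Then $\prod_{i=0}^{t-1}(x_1^{g'^i})^{a^{-i}}$ is rational and supported on $t$ factors. Hence $m=t$.
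\end{proof}

Fix an $r'$-element $g\in G_1$ with eigenvalue $a$ on $V$. The $\Delta$-fixed characters form its $a^{-1}$-eigenspace $\Lambda\ne0$ on $V^*$.

\begin{lemma}
Some nontrivial $\lambda\in\Lambda$ is fixed by no nontrivial element of $\cW_g(E)$.
\end{lemma}

\begin{proof}
We may assume that $\cW_g(E)\ne1$. By Lemma~\ref{lem:trans}, $g^m$ induces an automorphism $h$ of $S_1$ of order $(r-1)/m$. So $g^{r-1}$ centralizes $E$. Its fixed space $V'$ on $V^*$ is an $E\gen g$-module containing $\Lambda$, on which all eigenvalues of $g$ lie in $\F_r$.

We claim that no $1\ne x\in\cW_g(E)$ centralizes $\Lambda$. If $x$ has a Jordan block of size $r$ on $V'$, then by Lemma~\ref{lem:jordan} every element of $\F_r^\times$ is an eigenvalue of $g$ on $V'/C_{V'}(x)$, and the claim follows. Otherwise $S$ is $M_{23}$ or $M_{24}$, with $r=23$ and $m=2$. A tensor product of two Jordan blocks of size at least $15$ has a block of size $23$. Hence $V'=V_1\oplus V_2$, where $V_i=[V',S_i]$, and $g$ interchanges the summands. The proof of Lemma~\ref{lem:jordan} shows that every $11$th root of unity is an eigenvalue of $g^2$ on $V_1/C_{V_1}(x)$. Choose $v\in V_1$, not fixed by $x$, with $vg^2=a^{-2}v$. Then $v+a\,vg$ lies in $\Lambda$ and is not fixed by $x$. This proves the claim.

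A subgroup of order $r$ in $\cW_g(E)$ is determined by its projection to $S_1$, on which $h$ acts as the power $a^m$. By Sylow's theorem, all such projections are conjugate under $C_{S_1}(h)$. So there are at most $|C_{S_1}(h)|/e$ such subgroups.

If $r=31$, then $h$ has order $10$ in $J_4$. The centralizer of its $5$-part contains $5\times A_4$, so $h$, and hence $g$, centralizes a four-group. This contradicts \eqref{eq:four}. In the other six cases, in the order listed, $|C_{S_1}(h)|$ is at most $5$, $11$, $11$, $264$, $28$, $84$. So there are fewer than $r$ subgroups to avoid, and an $\F_r$-space is not a union of that many proper subspaces.
\end{proof}

Take such a $\lambda$. By \eqref{eq:local} and the Frattini argument, $\bar M_\lambda$ has odd order, so $M_\lambda$ is solvable. In each of our cases, $r$ does not divide $\ell^j-1$ for any odd prime power $\ell^j>1$ dividing $|S|$. Since the Sylow $r$-subgroups are self-centralizing, every subgroup of $S$ of odd order has a normal Sylow $r$-subgroup, as one sees from a minimal normal subgroup.

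As $r\nmid|\bar M:E|$, it follows that $\bar M_\lambda$ has a normal Sylow $r$-subgroup $T\le E$. By the choice of $\lambda$ we have $\cW_g(T)=1$. Together with Lemma~\ref{lem:lift}, applied to $N/V$, this verifies hypothesis (A) of Proposition~\ref{prop:up} for $(M_\lambda,V,\lambda)$. The resulting character induces to a $\Delta$-fixed irreducible character of $M$ over $\lambda$. This contradicts \eqref{eq:M} and proves Theorem~\ref{thm:core}. \qed

\section{Proof of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:qs}]
Let $S=G/Z(G)$. Suppose that $(S,p)$ is not exceptional. Then $S$ has \RR{}, by Theorem~\ref{thm:as} if $p\mid|S|$, and because $S$ has a nontrivial rational character otherwise. So $G$ has \RR{} by Lemma~\ref{lem:basic}(a). If $p$ is odd and $|Z(G)|$ is even, then $G$ has \RR{} by Theorem~\ref{thm:core}.

In the remaining case $O_{p'}(Z(G))$ has odd order, so a rational block of $G$ lies over its trivial character. The block then dominates a unique block of $S$, which is rational, and hence principal by Proposition~\ref{prop:exc}.
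\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $F=F^*(\overline G)$. Then $F/O_p(\overline G)$ is the direct product of the simple quotients of the components, and its blocks correspond bijectively to those of $F$.

Suppose that $G$ does not have \RR{}. Then neither does $\overline G$. Condition (a) is Theorem~\ref{thm:core}, (b) follows from Lemma~\ref{lem:comp} and Theorem~\ref{thm:as}, and (c) follows from Proposition~\ref{prop:exc}. Let $x\in O_{p'}(C_{\overline G}(P))=O_{p'}(N_{\overline G}(P))$ be rational in $\overline G$. Since $P\in\Syl_p(C_F(x))$, the Frattini argument shows that $x$ is rational in $N_{\overline G}(P)$. So $x=1$ by Theorem~\ref{thm:core} and Lemma~\ref{lem:basic}(c). This is (d).

Conversely, assume (a)--(d), and let $B$ be a rational block. By (a), $N=O_{p'}(G)$ has odd order. If $B$ covered a nontrivial character of $N$, we would obtain a rational orbit of nontrivial characters of a chief factor of $G$ in $N$. Some element of $G$ would then have a large eigenvalue on that factor, contrary to (a) and Lemma~\ref{lem:lift}. So we may assume that $G=\overline G$.

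By (b), (c), and Proposition~\ref{prop:exc}, $B$ covers $B_0(F)$. By the Harris--Kn\"orr theorem \cite[Thm.~9.28]{Nav98}, $B=b^G$ for a unique block $b$ of $H=N_G(P)$ covering $B_0(N_F(P))$. By uniqueness, $b$ is rational. By (d) and the previous paragraph, $b$ is a block of $H/O_{p'}(H)$.

Now $C_G(P)$ centralizes $O_p(G)$ and normalizes every component. So $C_G(P)/C_F(P)$ embeds in a product of groups $\Out(S)$, and is solvable. Also $C_F(P)$ is the direct product of $Z(P)$ and a $p'$-group. Hence $C_G(P)$ is $p$-solvable. A component of $H/O_{p'}(H)$ would lie in the image of $C_G(P)$, so there is none. Thus $H/O_{p'}(H)$ has only one block, and $b$ and $B$ are principal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Put $N=O_{p'}(G)$. An automorphism of order $2$ of a group of odd order inverts some nontrivial element. So the stated conditions on $N$ say exactly that $N$ contains no nontrivial real element of $G$.

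Suppose that this holds and that $G$ is $p$-constrained. By Brauer's permutation lemma, as in \cite{ZJ}, $\{1_N\}$ is the only $G$-orbit on $\Irr(N)$ stable under complex conjugation. So every real block is a block of $G/N$, which has only one block.

Conversely, suppose that $G$ has a unique real block. Then $|N|$ is odd by Theorem~\ref{thm:main}(a). If $G/N$ had a component of type $S$, then $(S,p)$ would be exceptional. By Proposition~\ref{prop:exc}, $S$ would have a good real character $\theta$ outside $B_0(S)$. Lemma~\ref{lem:tensor}, applied to $\theta\times\dots\times\theta$, would then give a non-principal real block of $G$. So $G$ is $p$-constrained.

Finally, suppose that a $2$-element $t$ inverts $xN\in G/N$. The map $y\mapsto(y^{-1})^t$ permutes the coset $xN$ and has $2$-power order, so it has a fixed point. Hence every real class of $G/N$ is the image of a real class of $G$. If $N$ contained a nontrivial real element, $G$ would have more real classes than $G/N$. Some real irreducible character of $G$ would then be nontrivial on $N$, and so would lie outside $B_0(G)$. This contradiction completes the proof.
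\end{proof}

\end{document}
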